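# How much of you can hide inside? Shadow covering and a Helly theorem below the Helly number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that every $d$-dimensional orthogonal projection of a convex body $L\subset\mathbb R^n$ contains a translate of the corresponding projection of $K$. We prove that a single translate of $L$ contains at least the fraction $\exp(-45(n-d)/d)$ of the volume of $K$. This is optimal for all $n$ and $d$, up to the value of the constant. We also prove that $|K|\le 4^{n/d}|L|$, where $4$ cannot be replaced by any number smaller than $e$. The previous bounds were exponential in $n$ even for $d=n/2$. For hyperplane projections, we show that the best dimension-free bound on $|K|/|L|$ is exactly $3/2$, and that the best bound in dimension $n$ tends to $1$. The main tool is a Helly-type theorem for concave families of convex sets in $\mathbb R^n$ that needs fewer than $n+1$ sets to intersect.

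## 1. Introduction

A *convex body* is a compact convex set with nonempty interior, and $|\cdot|$ denotes volume. For convex bodies $K,L\subset\mathbb R^n$ and $1\le d<n$, write $K\prec_d L$ if every $d$-dimensional orthogonal projection of $L$ contains a translate of the corresponding projection of $K$. In Klain's words, $K$ can hide behind $L$.

Klain [10] characterized the bodies $L$ for which this forces $K$ to fit inside a translate of $L$. In general it does not, and $K$ can even have the larger volume. Problem II of [10] asks for the best bound
$$c(n,d)=\sup_{K\prec_d L}\frac{|K|}{|L|}.$$
We also study the fraction of $K$ that is guaranteed to fit inside $L$:
$$\gamma(n,d)=\inf_{K\prec_d L}\ \max_{t\in\mathbb R^n}\frac{|K\cap(L+t)|}{|K|}.$$
Clearly $c(n,d)\le 1/\gamma(n,d)$.

### Previous results

- The Rogers–Shephard inequality [13] gives $c(n,d)\le c(n,1)=2^{-n}\binom{2n}{n}$. In particular $c(2,1)=3/2$.
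- Klain [11] proved $1<c(n,n-1)\le n$.
- Chen, Khovanova and Klain [7] proved that if $K\prec_dL$, then $\frac nd L$ contains a translate of $K$, and that the factor $n/d$ is sharp. See also Brandenberg and König [5]. Hence $c(n,d)\le1/\gamma(n,d)\le (n/d)^n$.
- For $d=n-1$ this last bound tends to $e$. Combined with a theorem of Ball [2], it gives $c(n,n-1)\le2.942$ for all $n$ [7].
- Chen [6] proved $c(3,2)\ge1.1633\ldots$. She conjectured that $c(n,n-1)$ is attained when $L$ is a simplex and $K$ is a Minkowski combination of $L$ and $-L$.

To our knowledge these were the best results available.

### New results

**Theorem 1.** *For all $1\le d<n$,*
$$\exp\Big(-45\,\frac{n-d}{d}\Big)\le\gamma(n,d)\le\exp\Big(-\frac1{17}\,\frac{n-d}{d}\Big).$$

So if $K$ hides behind $L$ in all hyperplane shadows, then all but a fraction $O(1/n)$ of $K$ hides inside $L$. For $d=n/2$, a fixed fraction of $K$ hides inside $L$, although covering all of $K$ may require $2L$.

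**Theorem 2.** *For all $1\le d<n$,*
$$\frac19\sqrt{\frac dn}\,\Big(1+\frac1d\Big)^n\le c(n,d)\le\left[2^{-n}\binom{2n}{n}\right]^{1/\lceil d/2\rceil}\le 4^{n/d},\tag{1}$$
$$\exp\Big(\frac12\Big(\frac{n-d}{n+1}\Big)^2\Big)\le c(n,d)\le\exp\Big(45\,\frac{n-d}d\Big).\tag{2}$$

For example, $c(2d,d)\le16$, where the previous bound was of order $4^d/\sqrt d$. Theorem 2 shows that $\log c(n,d)$ has order $n/d$ whenever $d/n$ is bounded away from $1$. It also locates the thresholds in Klain's problem. Along any sequence of pairs $(n,d)$ with $n\to\infty$:

- $c(n,d)^{1/n}\to1$ if and only if $d\to\infty$;
- $c(n,d)$ is bounded if and only if $d/n$ is bounded away from $0$;
- $c(n,d)\to1$ if and only if $d/n\to1$.

For hyperplane shadows we find the exact universal constant.

**Theorem 3.** *If $K\prec_{n-1}L$, then $|K|\le\frac32|L|$, and $\frac32$ is the best constant valid in all dimensions. More precisely, $c(2,1)=\frac32$,*
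$$1.166<\frac{6}{(4-\sqrt3)^2}\le c(3,2)<1.39,$$
*and $c(n,n-1)<1.49$ for $n\ge4$.*

The lower bound for $c(3,2)$ disproves Chen's conjecture.

Theorem 1 comes from a general Helly-type theorem. Let $K\subset\mathbb R^N$ be compact and convex. Call a family $(C_x)_{x\in K}$ of possibly empty subsets of $\mathbb R^n$ *concave* if its graph $\{(x,t):x\in K,\ t\in C_x\}$ is compact and convex. A probability measure $\mu$ is *log-concave* if
$$\mu((1-\theta)A+\theta B)\ge\mu(A)^{1-\theta}\mu(B)^\theta$$
for all compact sets $A,B$ and all $0<\theta<1$. Normalized volume on a convex body is an example.

**Theorem 4.** *Let $(C_x)_{x\in K}$ be a concave family in $\mathbb R^n$, let $\mu$ be a log-concave probability measure on $K$, and put $q(t)=\mu\{x:t\in C_x\}$.*

*(i) Let $X_1,\dots,X_{2r}$ be independent with law $\mu$. If $C_{X_1},\dots,C_{X_{2r}}$ have a common point with probability $\alpha$, then*
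$$\max q\ge(16^{-n}\alpha)^{1/r}.$$

*(ii) If $1\le d\le n$ and any $d+1$ or fewer of the sets $C_x$ have a common point, then*
$$\max q\ge\exp\Big(-45\,\frac{n-d}{d}\Big).$$

The bounds do not depend on $N$. The case $d=n$ of (ii) is Helly's theorem, and Theorem 1 shows that the exponent has the right order for every $d<n$.

Nothing of this kind holds for arbitrary families of convex sets. Among hyperplanes in general position any $n$ meet, yet no point lies in more than $n$ of them. Accordingly, the fractional Helly theorem [9] needs $(n+1)$-tuples, and the no-dimension Helly theorem [1] only yields a point *near* the sets.

## 2. Two known lemmas

We use standard facts from [14], and write $h_K$ for the support function of $K$. Products of log-concave measures are log-concave, by the Prékopa–Leindler inequality.

The equivalence of (a) and (c) below is due to Klain [12].

**Lemma 5.** *The following are equivalent:*

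*(a) $K\prec_dL$;*

*(b) $\sum_{i=0}^d h_K(u_i)\le\sum_{i=0}^d h_L(u_i)$ whenever $u_0+\dots+u_d=0$;*

*(c) any $d+1$ points of $K$ lie in a translate of $L$.*

*Proof.* Assume (a). Vectors $u_0,\dots,u_d$ with sum zero lie in a $d$-dimensional subspace. On that subspace $h_K\le h_L+\langle t,\cdot\rangle$ for some $t$, and summing gives (b).

Condition (b) says that the projection of $K^{d+1}$ onto the orthogonal complement of the diagonal in $(\mathbb R^n)^{d+1}$ is contained in that of $L^{d+1}$. This is (c).

Finally, assume (c), and let $P$ be the orthogonal projection onto a $d$-dimensional subspace. Any $d+1$ of the sets $Px-PL$, $x\in K$, meet. Helly's theorem in that subspace gives (a). ∎

The next lemma is a form of the Berwald–Borell inequality [3, 4].

**Lemma 6.** *Let $\nu$ be a log-concave probability measure, let $D$ be a compact convex set with $\nu(D)=\alpha>0$, and let $f\ge0$ be concave and upper semicontinuous on $D$. Then*
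$$\alpha\int_Df^{2n}\,d\nu\le\binom{2n}{n}\Big(\int_Df^n\,d\nu\Big)^2.$$

*Proof.* We may assume $\int_D f^n\,d\nu>0$. The function $G(s)=\alpha^{-1}\nu\{x\in D:f(x)\ge s\}$ is log-concave on $[0,\infty)$, has bounded support, and satisfies $G(0)=1$. Choose $\lambda>0$ so that
$$\int_0^\infty s^{n-1}\big(G(s)-e^{-\lambda s}\big)\,ds=0.$$
This means $\alpha^{-1}\int_D f^n\,d\nu=n!/\lambda^n$.

The function $\log G(s)+\lambda s$ is concave and vanishes at $0$. So for some $s_0$, the difference $G(s)-e^{-\lambda s}$ is nonnegative for $s<s_0$ and negative for $s>s_0$. Therefore
$$\int_0^\infty(s^n-s_0^n)\,s^{n-1}\big(G(s)-e^{-\lambda s}\big)\,ds\le0.$$
This says $\alpha^{-1}\int_D f^{2n}\,d\nu\le(2n)!/\lambda^{2n}$, and the lemma follows. ∎

## 3. Proof of Theorem 4

The graph of the family is compact, so $q$ is upper semicontinuous with bounded support. Let $M=\max q=q(t_0)$.

### Part (i) for $r=1$

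We may assume $\alpha>0$. Suppose first that $I=\int q>0$. Define
$$q_2(s,t)=\mu\{x:\ s\in C_x,\ t\in C_x\},\qquad (s,t)\in\mathbb R^{2n}.$$
Let $X,Y$ be independent with law $\mu$, and put $F=|C_X\cap C_Y|$. By Fubini's theorem,
$$\mathbb E|C_X|=I,\qquad \mathbb E|C_X|^2=\int q_2,\qquad \mathbb EF=\int q^2,\qquad \mathbb EF^2=\int q_2^2.$$
We estimate $\mathbb EF^2$ from both sides.

Since the graph is convex and $\mu$ is log-concave, $q_2$ is log-concave. At $w_0=(t_0,t_0)$ it takes the value $M$. Hence
$$q_2\Big(\frac{w+w_0}2\Big)^2\ge M\,q_2(w)\qquad(w\in\mathbb R^{2n}).$$
Integrating over $w$ gives
$$4^n\,\mathbb EF^2\ge M\,\mathbb E|C_X|^2\ge MI^2.\tag{3}$$

The set $D=\{(x,y):C_x\cap C_y\ne\emptyset\}$ is compact and convex, and its $\mu\otimes\mu$-measure is $\alpha$. The function $|C_x\cap C_y|^{1/n}$ is upper semicontinuous on $D$, and it is concave by the Brunn–Minkowski inequality. Lemma 6 gives
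$$\alpha\,\mathbb EF^2\le4^n(\mathbb EF)^2\le4^nM^2I^2.\tag{4}$$
Together, (3) and (4) give $M\ge16^{-n}\alpha$.

To remove the assumption $I>0$, replace $C_x$ by $C_x+\varepsilon B$, where $B$ is the unit ball. Let $q^{(\varepsilon)}$ be the corresponding function. Its integral is positive, so $q^{(\varepsilon)}(t_\varepsilon)\ge16^{-n}\alpha$ for some $t_\varepsilon$. Let $t$ be a limit point of $t_\varepsilon$ as $\varepsilon\to0$. Then $q^{(\eta)}(t)\ge16^{-n}\alpha$ for every $\eta>0$, and $q^{(\eta)}(t)\downarrow q(t)$ as $\eta\downarrow0$.

### Part (i) for general $r$

Apply the case $r=1$ to the concave family $C_{x_1}\cap\dots\cap C_{x_r}$, indexed by $K^r$ with the measure $\mu^{\otimes r}$. These sets still lie in $\mathbb R^n$, and a point $t$ belongs to a random one with probability $q(t)^r$. Hence $M^r\ge16^{-n}\alpha$.

### Part (ii)

Put $k=n-d$. The case $k=0$ is Helly's theorem. If $k\ge n/4$, then part (i) with $r=\lceil d/2\rceil$ and $\alpha=1$ gives
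$$-\log M\le\frac{2n}{d}\log16\le 8\log 16\cdot\frac kd<45\,\frac kd.$$

Now assume $1\le k<n/4$. Set
$$h=\Big\lceil\frac{n+1}2\Big\rceil,\qquad s=\Big\lfloor \frac h2\Big\rfloor,\qquad p=\Big\lceil \frac h2\Big\rceil,\qquad\theta=\frac kp.$$
Then $0<\theta<1$ and $sp\ge(h^2-1)/4\ge n^2/16$. Define a new concave family by
$$D_z=\bigcap_{x\in K}C_{(1-\theta)x+\theta z},\qquad z\in K.$$

**Claim.** *Any $2s$ of the sets $D_z$ have a common point.*

By Helly's theorem, it suffices to find a common point of $n+1$ sets $C_{y_0},\dots,C_{y_n}$, where
$$y_i=(1-\theta)x_i+\theta z_i,\qquad x_i,z_i\in K,$$
and the $z_i$ take at most $2s$ distinct values.

Pair up indices that have the same value of $z_i$. At most $2s$ indices remain unpaired, so there are at least $\lceil(n+1-2s)/2\rceil=h-s=p$ disjoint pairs. Fix $p$ of them. For a set $S$ consisting of $k$ of these $p$ pairs, define
$$y_i^S=\begin{cases}z_i&\text{if $i$ belongs to a pair in $S$,}\\ x_i&\text{if $i$ belongs to one of the other $p-k$ pairs,}\\ y_i&\text{otherwise.}\end{cases}$$
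There are at most $n+1-k=d+1$ distinct points among the $y_i^S$. So some point $t^S$ lies in all the sets $C_{y_i^S}$.

Choose $S$ uniformly at random. Each pair is chosen with probability $\theta$, so $\mathbb Ey_i^S=y_i$ for every $i$. By convexity of the graph, $\mathbb Et^S\in C_{y_i}$ for every $i$. This proves the claim.

By part (i), there is a point $t$ for which $K'=\{z:t\in D_z\}$ satisfies $\mu(K')\ge16^{-n/s}$. By the definition of $D_z$,
$$\{y:t\in C_y\}\supset(1-\theta)K+\theta K'.$$
Log-concavity gives $q(t)\ge\mu(K')^\theta$. Therefore
$$-\log M\le\frac{kn}{sp}\log16\le16\log16\cdot\frac kn<45\,\frac kd.\qquad∎$$

## 4. The bounds for arbitrary bodies

Let $K\prec_dL$.

**Covering.** The sets $C_x=x-L$, $x\in K$, form a concave family, and $t\in C_x$ if and only if $x\in L+t$. By Lemma 5, any $d+1$ of these sets meet. Theorem 4(ii) gives
$$\max_t\mu(L+t)\ge\exp\Big(-45\,\frac{n-d}d\Big)$$
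for *every* log-concave probability measure $\mu$ on $K$. Taking $\mu$ uniform proves the lower bound in Theorem 1 and the upper bound in (2).

**The upper bound in (1).** Let $r=\lceil d/2\rceil$, so that $2r\le d+1$. For $x=(x_1,\dots,x_r)\in(\mathbb R^n)^r$ with $x_1=0$, put
$$K(x)=\bigcap_{i=1}^r(K-x_i),\qquad L(x)=\bigcap_{i=1}^r(L-x_i).$$
If $s,t\in K(x)$, then the $2r$ points $x_i+s$ and $x_i+t$ lie in $K$. By Lemma 5, a single vector $v$ translates all of them into $L$. Thus $s+v$ and $t+v$ lie in $L(x)$, and so
$$K(x)-K(x)\subset L(x)-L(x).$$
Every compact convex set $A\subset\mathbb R^n$ satisfies $2^n|A|\le|A-A|\le\binom{2n}n|A|$, by the Brunn–Minkowski and Rogers–Shephard inequalities. Hence
$$|K(x)|\le2^{-n}\binom{2n}n|L(x)|.$$
Integrate over $x_2,\dots,x_r$. By Fubini's theorem, $|K|^r\le2^{-n}\binom{2n}n|L|^r$. ∎

## 5. Sharpness

We use Minkowski combinations of a simplex and its reflection, as in [6]. Let $\Delta=\operatorname{conv}(e_0,\dots,e_n)\subset\mathbb R^{n+1}$. Normalize volume on the hyperplanes parallel to $\Delta$ so that $|\Delta|=1$. Put
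$$m=d+1,\qquad\kappa=\frac{n-d}{n+1}=1-\frac m{n+1}.$$
For $a,b>0$, define
$$K=a\Delta-b\Delta,\qquad L=\Big\{y:\ \sum_i y_i=a-b,\ \ y_i\ge-(1-\kappa)b\ \text{ for all }i\Big\}.$$
The body $L$ is a translate of $(a+db)\Delta$.

We check that $K\prec_dL$. The negative parts of the coordinates of a point of $K$ sum to at most $b$. So for any $m$ points of $K$, there is a vector $w\ge0$ with $\sum w_i=mb$ such that each of these points $y$ satisfies $y+w\ge0$. Translation by $w-(1-\kappa)b(1,\dots,1)$ moves them all into $L$, and Lemma 5 applies.

Deleting the coordinate $y_0$ turns $K$ into $\{y\in\mathbb R^n:\sum y_i^+\le a,\ \sum y_i^-\le b\}$. Its part in each orthant is a product of two simplices. This gives the classical formula
$$|K|=\sum_{j=0}^n\binom nj^2a^{n-j}b^j.$$

**The lower bound in (1).** Take $a=d^2$ and $b=1$. Then
$$\frac{|K|}{|L|}=\Big(1+\frac1d\Big)^n\sum_jp_j^2,\qquad p_j=\binom nj\frac{d^{\,n-j}}{(d+1)^n}.$$
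The binomial distribution $(p_j)$ has variance at most $n/d$. By Chebyshev's inequality, it gives mass at least $3/4$ to a set of at most $4\sqrt{n/d}+1\le5\sqrt{n/d}$ integers. By Cauchy–Schwarz,
$$\sum_j p_j^2\ge\frac9{80}\sqrt{\frac dn}\ge\frac19\sqrt{\frac dn}.$$

**The lower bound in (2).** From now on take $a=1+b$. For $0\le\sigma\le b$, the simplex
$$P_i(\sigma)=\Big\{y:\ \sum_j y_j=1,\ \ y_i\ge-\sigma,\ \ y_j\ge0\text{ for }j\ne i\Big\}$$
has volume $(1+\sigma)^n$. It lies in $P_i(b)=(1+b)\Delta-be_i\subset K$. The $n+1$ sets $P_i(b)\setminus\Delta$ are pairwise disjoint, so $|K|\ge1+n(n+1)b$. Also $|L|=(1+mb)^n\le e^{nmb}$. With $b=\kappa/(nm)$ we get
$$\frac{|K|}{|L|}\ge\frac{e^{-\kappa}}{1-\kappa}\ge e^{\kappa^2/2}.$$
This completes the proof of Theorem 2.

**The upper bound in Theorem 1.** If $x=n/d\ge6$, then (1) and $(1+1/d)^d\ge2$ give
$$-\log\gamma(n,d)\ge\log c(n,d)\ge x\log2-\tfrac12\log x-\log9\ge \frac x6.$$
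The last inequality holds at $x=6$, and the difference of its two sides increases for $x\ge6$. This settles the case $n\ge6d$.

If $n<6d$, take $b=1/(n(n+1))$ and $a=1+b$. All coordinates of points of $K$ are at least $-b$, so $|K|\le(1+1/n)^n<e$. The disjoint sets $P_i(b)\setminus P_i((1-\kappa)b)$ lie in $K\setminus L$. Therefore
$$|K\setminus L|\ge(n+1)\,n\kappa b=\kappa.$$
On the hyperplane $\sum t_i=0$, the function $t\mapsto|K\cap(L+t)|$ is log-concave and invariant under permutations of the coordinates. It is therefore largest at $t=0$. Hence $\gamma(n,d)\le1-\kappa/e$. Since $n+1\le6d$,
$$-\log\gamma(n,d)\ge\frac{\kappa}{e}\ge\frac{n-d}{6e\,d}\ge\frac{n-d}{17\,d}.$$
This completes the proof of Theorem 1. ∎

## 6. Hyperplane shadows: proof of Theorem 3

The value $c(2,1)=3/2$ is known. It also follows from (1) and the example of Section 5 with $a=b=1$. So let $n\ge3$.

We write $V$ for mixed volume, and $K[j]$ for $j$ copies of $K$. We use the Alexandrov–Fenchel inequality in the following standard form [14, §§7.3–7.4].

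**(AF)** *Fix convex bodies $M_3,\dots,M_n$, and extend $\langle X,Y\rangle=V(X,Y,M_3,\dots,M_n)$ bilinearly to formal linear combinations of convex bodies. If $Q$ is a convex body and $\langle f,Q\rangle=0$, then $\langle f,f\rangle\le0$.*

In particular, sequences of the form $j\mapsto V(X[j],Y[l-j],M_{l+1},\dots,M_n)$ are log-concave. To distinguish reflections from formal negatives, we write $\bar T=\{-x:x\in T\}$.

Let $K\prec_{n-1}L$. After an arbitrarily small enlargement, we may assume that $L$ is a polytope any $n$ of whose facet normals are linearly independent. Scale so that $|L|=1$.

### Step 1: one circumscribed simplex

Let $T\supset L$ be a simplex each of whose facets meets $L$. Put
$$v_j=v_j(T)=V(L[n-j],\bar T[j]),\qquad\rho(T)=V(T[n-1],K)/|T|.$$
We claim that
$$\rho(T)+\frac{V(K,L[n-2],\bar T)}{v_2}\le1+\frac{v_1}{v_2}.\tag{5}$$

Let $u_0,\dots,u_n$ be the outer facet normals of $T$, so that $h_L(u_i)=h_T(u_i)$. The simplex with these normals circumscribed about $K$ is a translate of $\rho(T)T$. After translating $K$, we may assume $h_K(u_i)=\rho(T)h_T(u_i)$ for all $i$.

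The mixed area measure $S(L[n-2],\bar T;\cdot)$ is discrete. Its mass at $u$ is the $(n-1)$-dimensional mixed volume of the faces with outer normal $u$, which vanishes if one of these faces is a point. So if $u$ is an atom, the face of $T$ with outer normal $-u$ has positive dimension, and it lies in at most $n-1$ facets. Thus
$$-u=\sum_{i\in J}\lambda_iu_i,\qquad h_{\bar T}(u)=\sum_{i\in J}\lambda_ih_T(u_i),$$
with $\lambda_i\ge0$ and $|J|\le n-1$. Lemma 5(b), applied to $u$ and the vectors $\lambda_iu_i$, gives
$$h_K(u)+\rho(T)h_{\bar T}(u)\le h_L(u)+h_{\bar T}(u).$$
Integrating against the mixed area measure proves (5).

### Step 2: a bound for $v_1/v_2$

By log-concavity, $(v_1/v_2)^{n-1}\le v_1/v_n$. By monotonicity, $v_1\le V(T[n-1],\bar T)=n|T|=nv_n$. Hence
$$v_1/v_2\le n^{1/(n-1)}<1.6\qquad(n\ge4).\tag{6}$$

For $n=3$, use the form $\langle X,Y\rangle=V(X,Y,\bar T)/|T|$, and put $R=\langle L,\bar T\rangle=v_2/|T|$. We have
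$$\langle\bar T,\bar T\rangle=1,\qquad\langle T,\bar T\rangle=\langle T,T\rangle=3,\qquad\langle L,T\rangle\le3.$$
The formal combinations $f=L-R\bar T$ and $g=T-3\bar T$ are orthogonal to $\bar T$. They satisfy
$$\langle f,f\rangle=\frac{v_1}{|T|}-R^2,\qquad\langle g,g\rangle=-6,\qquad\langle f,g\rangle\le3-3R.$$
By (AF), the form is negative semidefinite on their span. Cauchy–Schwarz gives $6(R^2-v_1/|T|)\ge9(R-1)_+^2$. Therefore
$$\frac{v_1}{v_2}\le R-\frac{3(R-1)_+^2}{2R}\le3-\sqrt3<1.27\qquad(n=3).\tag{7}$$

### Step 3: averaging over simplices

We use the classical decomposition of a polytope into a Blaschke sum of simplices [8]. The facet areas of $L$ form a positive linear dependence among its unit facet normals. Such a dependence is a sum of nonnegative dependences of minimal support. By general position, each of these involves exactly $n+1$ normals.

The corresponding facet hyperplanes of $L$ bound a simplex $T_i\supset L$, whose facet areas are proportional to the coefficients of that dependence. So there are weights $\pi_i>0$ such that, for every convex body $X$,
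$$V(L[n-1],X)=\sum_i\pi_i\frac{V(T_i[n-1],X)}{|T_i|}.$$
Taking $X=L$ shows that $\sum\pi_i=1$. Define a convex body $Q$ and a number $\beta$ by
$$Q=\sum_i\frac{\pi_i}{v_2(T_i)}\,\bar T_i,\qquad\beta=V(L[n-1],Q)=\sum_i\pi_i\frac{v_1(T_i)}{v_2(T_i)}.$$
By (6) and (7), $\beta<1.6$ for $n\ge4$, and $\beta<1.27$ for $n=3$. Averaging (5) gives
$$V(K,L[n-1])+V(K,L[n-2],Q)\le1+\beta.\tag{8}$$

### Step 4: from mixed volumes to volume

Put
$$A_j=V(K[j],L[n-j]),\qquad B_j=V(K[j],L[n-1-j],Q).$$
Then $A_0=1$, $A_n=|K|$ and $B_0=\beta$. By log-concavity, the ratios $a_j=A_{j+1}/A_j$ and $r_j=B_{j+1}/B_j$ are nonincreasing in $j$. With $r=r_0$, inequality (8) reads
$$a_0\le1+\beta(1-r).$$
If $r\ge1$, then every $a_j\le1$, and so $|K|\le1$. Assume $r<1$.

For $0\le j\le n-2$, the formal combination $K-r_jL$ is orthogonal to $Q$ for the form $V(\cdot,\cdot,K[j],L[n-2-j])$. By (AF), $A_{j+2}-2r_jA_{j+1}+r_j^2A_j\le0$. Equivalently,
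$$a_{j+1}\le a_j-\frac{(a_j-r_j)^2}{a_j}.\tag{9}$$

Define $w>0$ by $r(1+w)=1+\beta(1-r)$. We show by induction that
$$a_j\le b_j:=r\,\frac{1+(j+1)w}{1+jw}\qquad(0\le j\le n-1).$$
This holds for $j=0$. If $a_j\le r$, then $a_{j+1}\le r<b_{j+1}$. Otherwise $r_j\le r<a_j\le b_j$, and (9) gives
$$a_{j+1}\le2r-\frac{r^2}{a_j}\le2r-\frac{r^2}{b_j}=b_{j+1}.$$

Multiplying these bounds, we obtain
$$|K|\le r^n(1+nw)=r^{n-1}\big(r+n(1+\beta)(1-r)\big).$$
The right side increases with $\beta$, so we may replace $\beta$ by its upper bound. As a function of $r$, it is largest at $r=(n-1)(1+\beta)/(n-1+n\beta)$. Hence
$$|K|\le(1+\beta)\Big(1+\frac{\beta}{(n-1)(1+\beta)}\Big)^{-(n-1)}.$$
For fixed $\beta$, this bound decreases with $n$. For $n\ge4$ and $\beta=1.6$, it is at most $2.6\,(39/47)^3<1.486$. For $n=3$ and $\beta=1.27$, it is less than $1.387$. This proves the upper bounds in Theorem 3.

### Step 5: an example in $\mathbb R^3$

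Let $w_1,\dots,w_4$ be the vectors $(\pm1,\pm1,\pm1)$ with an even number of minus signs. They sum to zero, and the sum of any two is $\pm2$ times a coordinate vector. Put
$$K=\{y\in[-1,1]^3:\ w_i\cdot y\le3-\sqrt3\ \text{ for all }i\},$$
$$L=\{y\in\mathbb R^3:\ w_i\cdot y\le\tfrac12(4-\sqrt3)\ \text{ for all }i\}.$$

Take three points of $K$, and maximize each of the four functionals $w_i\cdot y$ over them. Two of the maxima are attained at the same point, so those two sum to at most $2$. All four therefore sum to at most
$$2+2(3-\sqrt3)=4\cdot\tfrac12(4-\sqrt3).$$
The vectors $(w_i\cdot t)_{i=1}^4$, $t\in\mathbb R^3$, are exactly the vectors with coordinate sum zero. So the three points lie in a translate of $L$, and $K\prec_2L$ by Lemma 5.

The body $K$ is a cube with four disjoint corners removed, each of volume $(\sqrt3)^3/6$. Thus $|K|=8-2\sqrt3$, while $|L|=(4-\sqrt3)^3/3$. Hence
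$$c(3,2)\ge\frac6{(4-\sqrt3)^2}>1.166.$$
The largest ratio given by Minkowski combinations of a tetrahedron and its reflection is $1.16335\ldots$ [6]. So Conjecture 1 of [6] is false. ∎

## 7. What remains open

We have not determined the individual numbers $c(n,d)$ for $d\ge2$. Two asymptotic questions also remain.

1. We conjecture that $c(n,d)\le(1+1/d)^n$. By (1), this would be the exact exponential rate for each fixed $d$.
2. When $d/n\to1$, inequality (2) places $c(n,d)-1$ between constant multiples of $(1-d/n)^2$ and $1-d/n$. We expect the quadratic order to be correct. For $1-\gamma(n,d)$, Theorem 1 shows that the correct order is linear.

## References

1. K. Adiprasito, I. Bárány, N. H. Mustafa and T. Terpai, *Theorems of Carathéodory, Helly, and Tverberg without dimension*, Discrete Comput. Geom. 64 (2020), 233–258.
2. K. Ball, *Shadows of convex bodies*, Trans. Amer. Math. Soc. 327 (1991), 891–901.
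3. L. Berwald, *Verallgemeinerung eines Mittelwertsatzes von J. Favard für positive konkave Funktionen*, Acta Math. 79 (1947), 17–37.
4. C. Borell, *Complements of Lyapunov's inequality*, Math. Ann. 205 (1973), 323–331.
5. R. Brandenberg and S. König, *No dimension-independent core-sets for containment under homothetics*, Discrete Comput. Geom. 49 (2013), 3–21.
6. C. Chen, *Maximizing volume ratios for shadow covering by tetrahedra*, arXiv:1201.2580.
7. C. Chen, T. Khovanova and D. A. Klain, *Volume bounds for shadow covering*, Trans. Amer. Math. Soc. 366 (2014), 1161–1177.
8. W. J. Firey and B. Grünbaum, *Addition and decomposition of convex polytopes*, Israel J. Math. 2 (1964), 91–100.
9. M. Katchalski and A. Liu, *A problem of geometry in $\mathbb R^n$*, Proc. Amer. Math. Soc. 75 (1979), 284–288.
10. D. A. Klain, *If you can hide behind it, can you hide inside it?*, Trans. Amer. Math. Soc. 363 (2011), 4585–4601.
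11. D. A. Klain, *Covering shadows with a smaller volume*, Adv. Math. 224 (2010), 601–619.
12. D. A. Klain, *Containment and inscribed simplices*, Indiana Univ. Math. J. 59 (2010), 1231–1244.
13. C. A. Rogers and G. C. Shephard, *The difference body of a convex body*, Arch. Math. 8 (1957), 220–233.
14. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd expanded ed., Cambridge University Press, 2014.
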